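# The Brinkman-to-Darcy limit from a single entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of David, Jacobs and Kim on the limit from Brinkman's law to Darcy's law for general monotone pressure laws. One bounded entropy shows that the variance of the pressure oscillations is subharmonic in space. Finite mass forces this variance to vanish, and the pressure and velocity then converge strongly. We also prove uniqueness for the limit problem. The original statement contains two whole-space integrability assertions that its proof gives only locally. We show that both are false in general, and prove them under a condition that covers the usual incompressible limits.

## 1. Introduction

Write $Q=(0,\infty)\times\mathbb R^d$, $\overline Q=[0,\infty)\times\mathbb R^d$ and $Q_T=(0,T)\times\mathbb R^d$. We study the limit $\nu\to0$ from

$$
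\partial_t\rho_\nu-\nabla\cdot(\rho_\nu\nabla w_\nu)=\rho_\nu G(p_\nu),\qquad w_\nu-\nu\Delta w_\nu=p_\nu\in\partial f_\nu(\rho_\nu) \tag{B}
$$

to

$$
\partial_t\rho-\nabla\cdot(\rho\nabla p)=\rho G(p),\qquad p\in\partial f_0(\rho). \tag{D}
$$

The hypotheses are those of [DJK].

* **Growth.** $G$ is continuous and nonincreasing on $[0,\infty)$, with $G(0)>0$ and $G(p_H)=0$ for some $p_H>0$.
* **Energies.** For $\nu\ge0$, $f_\nu$ is convex, lower semicontinuous, equal to $+\infty$ on $(-\infty,0)$, and finite on some $[0,a_0]$ with $a_0>0$. The ratio $f_\nu(a)/a$ tends to $0$ as $a\downarrow0$ and to $\infty$ as $a\to\infty$. Moreover $f_\nu\to f_0$ a.e.
* **Data.** The $\rho_\nu^{\rm in}\ge0$ are bounded in $L^1\cap L^\infty$ and converge weakly in $L^1$ to $\rho^{\rm in}$. For some $B$, $\rho_\nu^{\rm in}\le\sup\partial f_\nu^*(B)$. Enlarging $B$, we assume $B\ge p_H$.

Solutions are nonnegative. Their density lies in $L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$ and their pressure in $L^\infty(Q)$. The continuity equation and its initial condition hold against test functions in $C_c^\infty(\overline Q)$. For (B) we require $w_\nu\in L^2_{\rm loc}([0,\infty);H^1(\mathbb R^d))$, and for (D) we require $\nabla p\in L^2_{\rm loc}(\overline Q)$.

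**Theorem 1.** *Let $(\rho_\nu,p_\nu,w_\nu)$ solve (B) with data $\rho_\nu^{\rm in}$. Then (D) has a unique solution $(\rho,p)$ with datum $\rho^{\rm in}$, and as $\nu\to0$,*

$$
\begin{aligned}
&\rho_\nu\rightharpoonup\rho&&\text{in }L^2(Q_T)\text{ for every }T,\\
&p_\nu\to p,\quad w_\nu\to p&&\text{in }L^2_{\rm loc}(\overline Q),\\
&\nabla w_\nu\to\nabla p,\quad \sqrt\nu\,\Delta w_\nu\to0&&\text{in }L^2_{\rm loc}(Q).
\end{aligned}
$$

The main theorem of [DJK], Theorem 1.3 read with Definition 2.7, also asserts

$$
\nabla w_\nu\to\nabla p\ \text{ in }L^2_{\rm loc}((0,\infty);L^2(\mathbb R^d)),\qquad p\in L^2_{\rm loc}([0,\infty);H^1(\mathbb R^d)). \tag{W}
$$

The proof there gives these statements only locally in space [DJK, Proposition 5.7], as in Theorem 1. This restriction cannot be removed in general. Put $\beta_\nu(s)=\max\partial f_\nu^*(s)$.

**Theorem 2.**

*(a) Both statements in (W) hold if there is a constant $C$ such that, for all small $\nu$,*

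$$
s\le C\beta_\nu(s)\ \text{ for }0<s\le B,\qquad \int_\nu^B\frac{ds}{\beta_\nu(s)}\le C. \tag{T}
$$

*(b) Under the hypotheses of [DJK] alone, each statement in (W) can fail, even for $d=1$ and a fixed power law.*

Condition (T) holds for:

* power laws $p=\rho^{\gamma_\nu}$ with $\inf\gamma_\nu>1$, including the joint limit $\gamma_\nu\to\infty$;
* the incompressible Brinkman model, where $\beta_\nu=1$;
* the singular law $p=\nu\rho/(1-\rho)$, where $\beta_\nu(s)=s/(s+\nu)$.

The convergence in (W) can fail for every exponent $\gamma<1$. We do not decide (W) for $\gamma=1$ with general data.

### Previous results

The limit was proved for $p=\rho$ by David, Dębiec, Mandal and Schmidtchen [DDMS], and for $p=\rho^\gamma$ with fixed $\gamma>1$ by Elbar and Skrzeczkowski [ES]. These proofs first establish strong compactness of the pressure and then compare entropy balances. The time estimate used for the first step degenerates as $\gamma\to\infty$. More recently, Lai and Lu [LL] obtained a joint limit for multispecies systems with power laws.

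The only proof I know for general $f_\nu$ is that of [DJK]. It has four stages:

1. A family of energy evolution equations is derived using Lagrangian flows and the coarea formula.
2. The limiting flux is identified by a non-concentration estimate and a maximal function argument.
3. An $H^{-1}$ energy balance is compared with the limiting one from [J], using tightness. This gives convergence of $\nabla f_\nu^*(w_\nu)$.
4. The function $f_\nu^*$ is inverted, using Moreau–Yosida regularization and non-concentration again.

Uniqueness is quoted from [PQV], which treats the Hele-Shaw law.

### What is new

Section 3 replaces all four stages. It rests on two observations.

* The limiting flux $m$ need not be identified in advance. The entropy balance needs only the value of $m\cdot\nabla p$, and $\rho_\nu$ converges strongly wherever $\nabla p\ne0$.
* Compactness of the pressure need not be known in advance. If $V$ is the weak limit of $(w_\nu-p)^2$, the local entropy balance gives
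$$\limsup_{\nu\to0}\iint\psi\,|\nabla(w_\nu-p)|^2\le\frac12\iint V\Delta\psi\qquad(\psi\ge0).$$
Thus $V$ is subharmonic. Finite mass forces $V=0$, and the same inequality gives convergence of the gradients.

Section 4 proves uniqueness, which is needed only to pass from subsequences to the whole family. Section 5 proves Theorem 2.

Several ingredients are known. Up to sign and a linear term, our entropy is that of [DDMS, ES], which [DJK, Corollary 3.12] uses for a priori bounds. Comparing dissipations to obtain strong convergence of gradients appears in [LX, J]. Step 2 is a Minty-type argument, as in [J, DJK]. The time-difference argument in Step 3 goes back to Alt and Luckhaus [AL].

## 2. Standard tools

No result of [DJK] is used below.

**Convexity.** Each $f_\nu^*$ is finite, vanishes at $0$ and is positive on $(0,\infty)$. Hence $\beta_\nu$ is positive and nondecreasing on $(0,\infty)$. If $b\in\partial f_\nu(a)$, or equivalently $a\in\partial f_\nu^*(b)$, then

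$$
\beta_\nu(s)\le a\ \text{ for }s<b,\qquad a\le\beta_\nu(s)\ \text{ for }s\ge b. \tag{1}
$$

Convergence of the convex functions $f_\nu$ on a dense set implies epi-convergence, since the domain of $f_0$ has interior. Conjugation preserves epi-convergence, so $f_\nu^*\to f_0^*$ locally uniformly [RW, Theorems 7.17 and 11.34]. Consequently $\beta_\nu\to\beta_0$ outside the countable set where $f_0^*$ is not differentiable. In particular, $\beta_\nu(B)$ is bounded for small $\nu$.

**Sobolev functions.** The gradient of a Sobolev function vanishes a.e. on the preimage of a countable set. The chain rule holds for composition with a Lipschitz function of one variable.

**The elliptic equation.** We have $w_\nu=K_\nu*p_\nu$, where the Bessel kernel satisfies $K_\nu>0$, $\int K_\nu=1$ and $\nabla K_\nu\in L^1$. For fixed $\nu$, both $\nabla w_\nu$ and $\Delta w_\nu$ are bounded, and $\nabla w_\nu\in L^\infty_tH^1_{\rm loc}$.

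**Renormalization** [DL]. Suppose $\partial_t\rho+\nabla\cdot(\rho b)=F$, with $\rho\in L^\infty_{\rm loc}$, $b\in L^1_{\rm loc}W^{1,1}_{\rm loc}$ and $F\in L^1_{\rm loc}$. Then, for $h\in C^1$,

$$
\partial_th(\rho)+\nabla\cdot(h(\rho)b)=(h(\rho)-\rho h'(\rho))\nabla\cdot b+h'(\rho)F .
$$

The initial value is $h(\rho^{\rm in})$, as one sees by setting $\rho=\rho^{\rm in}$, $b=0$, $F=0$ for $t<0$.

**Aubin–Lions lemma** [S]. Let $\Omega$ be a ball. A family bounded in $L^2((0,T)\times\Omega)$, with time derivatives bounded in $L^2(0,T;H^{-1}(\Omega))$, is precompact in the latter space.

## 3. Proof of convergence

### Step 1. The entropy identity

We drop the index $\nu$ until (4). Put

$$\mathcal Du=\partial_tu-\nabla\cdot(u\nabla w)-uG(p).$$

Then $\mathcal D\rho=0$, and renormalization reads

$$\mathcal Dh(\rho)=(\rho h'(\rho)-h(\rho))(\Delta w+G(p)).$$

Fix $s>0$ and let $h(a)=\min(1,a/\beta(s))$. Apply this formula to the $C^1$ functions $a\mapsto\frac1\tau\int_a^{a+\tau}h$, and let $\tau\to0$ from each side. We obtain $\mathcal Dh(\rho)=-\mathbf 1_E(\Delta w+G(p))$ both for $E=\{\rho>\beta(s)\}$ and for $E=\{\rho\ge\beta(s)\}$. Hence $\Delta w+G(p)=0$ a.e. on the difference of these sets. By (1), the set $\{p>s\}$ lies between them. Therefore

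$$
\mathcal D\min(1,\rho/\beta(s))=-\mathbf 1_{\{p>s\}}(\Delta w+G(p)). \tag{2}
$$

*Uniform bounds.* Integrating (B) gives $\|\rho(t)\|_1\le e^{G(0)t}\|\rho^{\rm in}\|_1$. By (1), the set $E_t=\{p(t)>B\}$ has measure at most $\|\rho(t)\|_1/\beta(B)$. The function

$$u=(\rho/\beta(B)-1)_+=\rho/\beta(B)-\min(1,\rho/\beta(B))$$

vanishes initially and outside $E_t$. Let $q=(p-B)_+$. On $E_t$ we have $G(p)\le0$ and $\nu\Delta w=w-p\le K*q-q$. Integrating (2) with $s=B$ thus gives, for a.e. $T$,

$$
0\le\int u(T)\le\int_0^T\!\!\int_{E_t}\Delta w\le-\frac1\nu\int_0^T\!\!\int_{\mathbb R^d\setminus E_t}K*q .
$$

Since $K>0$, this forces $q=0$. So $0\le p,w\le B$ and $\rho\le\beta(B)$.

*The entropy.* Define

$$
H_\nu(a)=\int_0^B\min\Big(1,\frac a{\beta_\nu(s)}\Big)\,ds\in[0,B]\qquad(a\ge0,\ \nu\ge0).
$$

Integrating (2) over $s\in(0,B)$ gives

$$
\mathcal DH(\rho)=-p\,(\Delta w+G(p)). \tag{3}
$$

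Note that $-p\Delta w=-w\Delta w+\nu|\Delta w|^2$. Write $L_\nu\psi=-\partial_t\psi+\nabla w_\nu\cdot\nabla\psi-G(p_\nu)\psi$. Testing (3) with $\psi\in C_c^\infty(\overline Q)$ yields

$$
\begin{aligned}
&\iint\psi\big(|\nabla w_\nu|^2+\nu|\Delta w_\nu|^2\big)+w_\nu\nabla w_\nu\cdot\nabla\psi-\psi\,p_\nu G(p_\nu)\\
&\qquad=\iint H_\nu(\rho_\nu)L_\nu\psi-\int H_\nu(\rho_\nu^{\rm in})\psi(0).
\end{aligned}\tag{4}
$$

Take $\psi=\phi^2$. Since $H_\nu,p_\nu,w_\nu\in[0,B]$,

$$\|\phi\nabla w_\nu\|_2^2+\nu\|\phi\Delta w_\nu\|_2^2\le C_\phi\big(1+\|\phi\nabla w_\nu\|_2\big).$$

Thus $\nabla w_\nu$ and $\sqrt\nu\Delta w_\nu$ are bounded in $L^2_{\rm loc}(\overline Q)$, and $w_\nu-p_\nu=\nu\Delta w_\nu\to0$ in that space.

### Step 2. Weak limits

Every sequence $\nu\to0$ has a subsequence along which

$$
\rho_\nu\rightharpoonup\rho,\qquad p_\nu,w_\nu\rightharpoonup p,\qquad \rho_\nu G(p_\nu)\rightharpoonup R,\qquad (w_\nu-p)^2\rightharpoonup V
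$$

weakly-$*$ in $L^\infty(Q)$, while $\nabla w_\nu\rightharpoonup\nabla p$ and $\rho_\nu\nabla w_\nu\rightharpoonup m$ in $L^2_{\rm loc}(\overline Q)$. The mass bound passes to $\rho$ and also gives $\rho_\nu\rightharpoonup\rho$ in $L^2(Q_T)$. In the limit,

$$
\partial_t\rho=\nabla\cdot m+R,\qquad\rho(0)=\rho^{\rm in}. \tag{5}
$$

By Aubin–Lions, $\rho_\nu\to\rho$ in $L^2(0,T;H^{-1}(\Omega))$ for every ball $\Omega$. Since $w_\nu-p\rightharpoonup0$ in $L^2(0,T;H^1(\Omega))$, we get $\rho_\nu(w_\nu-p)\to0$ in distributions. The same then holds for $\rho_\nu(p_\nu-p)$.

Consider the convexity gap

$$g_\nu=f_\nu^*(p)-f_\nu^*(p_\nu)-\rho_\nu(p-p_\nu).$$

Since $\rho_\nu\in\partial f_\nu^*(p_\nu)$ and $\beta_0(p)\in\partial f_0^*(p)$,

$$
0\le g_\nu\le(\rho_\nu-\beta_0(p))(p_\nu-p)+2\sup_{[0,B]}|f_\nu^*-f_0^*| .
$$

The right side tends to zero in distributions. So $g_\nu\to0$ in $L^1_{\rm loc}(Q)$, and a.e. along a further subsequence. The subgradient inequality at $p_\nu$ can be written

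$$f_\nu^*(s)\ge f_\nu^*(p)+\rho_\nu(s-p)-g_\nu\qquad(s\in\mathbb R).$$

Taking weak limits and pointwise limits in it shows that, for a.e. $(t,x)$,

$$
\rho(t,x)\text{ and all cluster values of }\rho_\nu(t,x)\text{ lie in }\partial f_0^*(p(t,x)). \tag{6}
$$

At almost every point where $\nabla p\ne0$, this subdifferential is the single point $\beta_0(p)$. By dominated convergence, $\rho_\nu\nabla p\to\beta_0(p)\nabla p$ strongly in $L^2_{\rm loc}$. Multiplying by $\nabla w_\nu\rightharpoonup\nabla p$ gives

$$
m\cdot\nabla p=\beta_0(p)|\nabla p|^2. \tag{7}
$$

### Step 3. The entropy inequality for the limit

Fix $0\le\psi\in C_c^\infty(Q)$ and $\delta\in(0,B)$. Since $1/\beta_0$ may blow up at $0$, we truncate:

$$
h(a)=\int_\delta^B\min\Big(1,\frac a{\beta_0(s)}\Big)ds,\qquad \Theta(b)=\int_{\max(b,\delta)}^B\frac{ds}{\beta_0(s)} .
$$

Let $a\ge0$ and $b\in[0,B]$. Bound the minimum by $1$ for $s<b$ and by $a/\beta_0(s)$ for $s\ge b$. In view of (1), this gives

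$$
h(a)\le(b-\delta)_++a\Theta(b),\quad\text{with equality if }a\in\partial f_0^*(b). \tag{8}
$$

Set $\zeta=\Theta(p)$. The function $\Theta$ is Lipschitz, and (7) gives $-m\cdot\nabla\zeta=\mathbf 1_{\{p>\delta\}}|\nabla p|^2$. By (6) and (8), $h(\rho)=(p-\delta)_++\rho\zeta$ and

$$
h(\rho(t+\tau))-h(\rho(t))\le\zeta(t)\,\big(\rho(t+\tau)-\rho(t)\big).
$$

Multiply by $\psi(t)/\tau$, with $\tau>0$, and integrate. By (5), the right side becomes

$$\iint-m^\tau\cdot\nabla(\psi\zeta)+R^\tau\psi\zeta,$$

where $m^\tau,R^\tau$ are the averages over $(t,t+\tau)$. These averages converge to $m,R$ in $L^2_{\rm loc}$ as $\tau\downarrow0$. The left side tends to $-\iint h(\rho)\partial_t\psi$. Hence

$$
\iint-(p-\delta)_+\partial_t\psi+\zeta\,(-\rho\,\partial_t\psi+m\cdot\nabla\psi-R\psi)\le\iint\psi|\nabla p|^2. \tag{9}
$$

### Step 4. The variance is subharmonic

Both $H_0(a)-h(a)$ and $b-(b-\delta)_+$ lie in $[0,\delta]$. So (8) gives

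$$|H_0(a)-b-a\Theta(b)|\le\delta\qquad\text{for }a\in\partial f_0^*(b).$$

Also $H_\nu(a_\nu)\to H_0(a)$ whenever $a_\nu\to a$, by dominated convergence. By (6), we can therefore write

$$
H_\nu(\rho_\nu)=p+\zeta\rho_\nu+e_\nu,\qquad\limsup_{\nu\to0}|e_\nu|\le\delta\ \text{ a.e.}
$$

Insert this into (4), and move two of the terms containing $p$ to the left:

$$
\begin{aligned}
&\iint\psi\big(|\nabla w_\nu|^2+\nu|\Delta w_\nu|^2\big)+(w_\nu-p)\nabla w_\nu\cdot\nabla\psi-\psi\,(p_\nu-p)G(p_\nu)\\
&\qquad=\iint-p\,\partial_t\psi+\zeta\rho_\nu L_\nu\psi+e_\nu L_\nu\psi .
\end{aligned}\tag{10}
$$

On the right, $\rho_\nu L_\nu\psi\rightharpoonup-\rho\,\partial_t\psi+m\cdot\nabla\psi-R\psi$. For fixed $\delta$ the $e_\nu$ are uniformly bounded, so Fatou's lemma gives $\limsup\|e_\nu\|_{L^2(\operatorname{supp}\psi)}\le C_\psi\delta$. Also $L_\nu\psi$ is bounded in $L^2$. By (9), the upper limit of the right side is at most

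$$\iint\psi|\nabla p|^2+C_\psi\delta,$$

with $C_\psi$ independent of $\delta$. The left side of (10) does not involve $\delta$, so we may let $\delta\to0$.

On the left, put $v_\nu=w_\nu-p$. Weak convergence and the monotonicity of $G$ give

$$
\begin{aligned}
\iint\psi|\nabla w_\nu|^2&=\iint\psi|\nabla v_\nu|^2+\iint\psi|\nabla p|^2+o(1),\\
\iint v_\nu\nabla w_\nu\cdot\nabla\psi&=-\frac12\iint v_\nu^2\Delta\psi+o(1),\\
\iint\psi(p_\nu-p)G(p_\nu)&\le\iint\psi(p_\nu-p)G(p)=o(1).
\end{aligned}
$$

We conclude that, for every $0\le\psi\in C_c^\infty(Q)$,

$$
\boxed{\ \limsup_{\nu\to0}\iint\psi\big(|\nabla(w_\nu-p)|^2+\nu|\Delta w_\nu|^2\big)\le\frac12\iint V\Delta\psi .\ } \tag{11}
$$

Let $0\le\eta\in C_c^\infty(0,\infty)$ have integral $1$. By (11), the bounded function $U(x)=\int\eta(t)V(t,x)\,dt\ge0$ is subharmonic.

Since $v_\nu^2\le B(w_\nu+p)$, we have $V\le2Bp$. By (1) and (6), $p\le\varepsilon+B\rho/\beta_0(\varepsilon)$ for every $\varepsilon>0$. The mean value inequality on balls of radius $r$ and the mass bound now give, for a.e. $x$,

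$$U(x)\le2B\varepsilon+C_{\varepsilon,\eta}\,r^{-d}.$$

Let $r\to\infty$ and then $\varepsilon\to0$. Thus $U=0$ for every $\eta$, and $V=0$.

It follows that $w_\nu,p_\nu\to p$ in $L^2_{\rm loc}(\overline Q)$. By (11), $\nabla w_\nu\to\nabla p$ and $\sqrt\nu\Delta w_\nu\to0$ in $L^2_{\rm loc}(Q)$. Hence $m=\rho\nabla p$ and $R=\rho G(p)$, and (5) and (6) say that $(\rho,p)$ solves (D).

This proves the convergence in Theorem 1 along a subsequence of any sequence $\nu\to0$. Uniqueness, proved next, gives convergence of the whole family.

**Remark.** The energy evolution equations of [DJK, Theorem 1.1] were not needed, but they also follow from (2). Let $z\in W^{2,1}(0,B)$ be convex with $z'(0)=0$, and put $e(a)=-\int_0^Bz''(s)\min(1,a/\beta(s))\,ds$. Integrating (2) against $z''$ gives

$$
\mathcal De(\rho)-z'(p)G(p)=z'(p)\Delta w=\Delta z(w)-z''(w)|\nabla w|^2-(z'(w)-z'(p))\frac{w-p}\nu .
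$$

The last equality is the chain rule when $z''$ is bounded. It follows in general by truncating $z''$ and using monotone convergence.

## 4. Uniqueness for (D)

We use the duality method, as in [PQV]. The reaction term is kept out of the dual equation, so $G$ need not be Lipschitz.

Any solution satisfies $\rho\nabla p=\nabla f_0^*(p)$ and $0\le f_0^*(p)\le\rho p$. Given two solutions with the same datum, let $c=G(0)+1$ and

$$
\begin{aligned}
\sigma&=e^{-ct}(\rho_1-\rho_2),\qquad u=e^{-ct}\big(f_0^*(p_1)-f_0^*(p_2)\big),\\
g&=e^{-ct}\big[\rho_1(c-G(p_1))-\rho_2(c-G(p_2))\big].
\end{aligned}
$$

These functions belong to $L^1\cap L^\infty(Q_T)$ and satisfy

$$\partial_t\sigma=\Delta u-g,\qquad\sigma(0)=0. \tag{12}$$

By monotonicity, at each point they are all nonnegative or all nonpositive, and $|g|\ge|\sigma|$. Put $z=\sigma+u$, and write $\sigma=az$, $u=(1-a)z$ with $0\le a\le1$. Since $f_0^*$ is strictly increasing on $[0,\infty)$, we have $g=0$ wherever $z=0$.

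Fix $\lambda>0$ and $\theta\in C_c^\infty(Q_T)$ with $|\theta|\le1$. For $0<\varepsilon<1$, choose $a_\varepsilon\in C_c^\infty(Q_T;[0,1])$ with $\|(a_\varepsilon-a)z\|_2\le\varepsilon^2$. Solve

$$
(a_\varepsilon+\varepsilon)\partial_t\phi+(1-a_\varepsilon+\varepsilon)\Delta\phi=\lambda(\phi-\theta),\qquad\phi(T)=0. \tag{13}
$$

This backward problem is uniformly parabolic, with smooth coefficients that are constant outside a compact set. It has a smooth solution that decays rapidly in space, together with its derivatives.

The maximum principle gives $|\phi|\le1$. Comparison with $Ce^{\pm\sqrt\lambda x_i/2}$, for $i=1,\dots,d$, bounds $\phi$ in $L^2(Q_T)$ independently of $\varepsilon$.

Multiply (13) by $\partial_t\phi+\Delta\phi$ and integrate. The cross term is

$$(1+2\varepsilon)\iint\partial_t\phi\,\Delta\phi=\frac{1+2\varepsilon}2\|\nabla\phi(0)\|_2^2\ge0.$$

Hence

$$\varepsilon\big(\|\partial_t\phi\|_2^2+\|\Delta\phi\|_2^2\big)\le C\big(\|\partial_t\phi\|_2+\|\Delta\phi\|_2\big).$$

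So $\varepsilon\partial_t\phi$ and $\varepsilon\Delta\phi$ are bounded in $L^2$. They tend weakly to zero, because $\varepsilon\phi\to0$ uniformly.

Now multiply (13) by $z$, integrate, and use (12) tested with $\phi$. As $\varepsilon\to0$,

$$
\iint(\lambda z-g)\phi-\lambda\iint z\theta=\varepsilon\iint z(\partial_t\phi+\Delta\phi)+\iint z(a_\varepsilon-a)(\partial_t\phi-\Delta\phi)\longrightarrow0 .
$$

Using $|\phi|\le1$ and taking the supremum over $\theta$ gives

$$\iint\big(|\lambda z-g|-|\lambda z|\big)\ge0 .$$

The integrand is bounded in absolute value by $|g|$, and tends pointwise to $-|g|$ as $\lambda\to\infty$. So $g=0$, and hence $\sigma=0$. Then $\Delta u=0$ with $u$ integrable, so $u=0$ and $p_1=p_2$. This completes the proof of Theorem 1. ∎

## 5. The whole-space statements

### Proof of Theorem 2(a)

We drop the index $\nu$. Let $\widetilde H=\int_\nu^B\min(1,\rho/\beta(s))\,ds$. By (T) and (1), $\widetilde H+p\le C\rho$. In particular, $w=K*p$ is bounded in $L^2(Q_T)$, uniformly in $\nu$. Using $-\Delta w\le p/\nu$ and then (2), we get

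$$
-w\Delta w\le-p\Delta w\le-(p-\nu)_+\Delta w+p\le\mathcal D\widetilde H+C\rho .
$$

Test with $\phi^2$, where $\phi\in C_c^\infty(\overline Q)$. The initial term has a favorable sign, and Young's inequality gives

$$
\iint\phi^2|\nabla w|^2\le C\iint\Big[(\rho^2+w^2)|\nabla\phi|^2+\rho\,\big(\phi^2+|\partial_t\phi|^2\big)\Big]. \tag{14}
$$

By approximation, we may take $\phi=\eta(t)\chi(x)$, where $\eta\in C_c^\infty([0,\infty))$ and $\chi$ is smooth and bounded with bounded gradient. The choice $\chi=1$ bounds $w_\nu$ in $L^2(0,T;H^1(\mathbb R^d))$ for every $T$. This proves the second statement in (W).

Next let $0\le\chi\le1$ vanish for $|x|\le r$ and equal $1$ for $|x|\ge2r$, with $|\nabla\chi|\le C/r$ and $r\ge1$. By (B),

$$\frac d{dt}\int\chi\rho\le\frac Cr\|\rho\|_2\|\nabla w\|_2+G(0)\int\chi\rho .$$

Gronwall's lemma, (14) and the weak convergence of the data give

$$
\limsup_{\nu\to0}\int_0^T\!\!\int_{|x|>2r}|\nabla w_\nu|^2\le C_T\Big(\frac1r+\int_{|x|>r}\rho^{\rm in}\Big).
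$$

The right side tends to zero as $r\to\infty$. Together with Theorem 1, this proves the first statement in (W). ∎

### Proof of Theorem 2(b)

Take $d=1$, $G(p)=1-p$, $B=1$ and $f_\nu(a)=f_0(a)=a^{1+\gamma}/(1+\gamma)$ for $a\ge0$, with $0<\gamma<1$. Then $p=\rho^\gamma$ and $K_\nu(x)=e^{-|x|/\sqrt\nu}/(2\sqrt\nu)$.

**Construction of solutions.** Let $0\le p^{\rm in}\le1$ have compact support. Consider

$$
\partial_t\log J=\frac{P-W}\nu,\qquad\partial_tP=\gamma P\Big(\frac{W-P}\nu+1-P\Big), \tag{15}
$$

with $J(0)=1$, $P(0)=p^{\rm in}$ and

$$W(y)=\int K_\nu\Big(\int_{y'}^yJ\Big)P(y')J(y')\,dy'.$$

This is an ODE for $(\log J,P)\in L^\infty(\mathbb R)^2$ whose right side is Lipschitz on bounded sets. We have $P\ge0$ and $0\le W\le M:=\|P\|_\infty$. The upper right derivative of $M$ is therefore at most $\gamma M(1-M)$. Thus $M(t)\le\min(1,e^tM(0))$, and the solution is global.

Let $X(t,y)=\xi(t)+\int_0^yJ$. Define $p(t,X)=P$ and $w=K_\nu*p$, so that $w(t,X)=W$. The first equation in (15) says that $\partial_tX+w_x(t,X)$ is independent of $y$. Since $w_x(t,X)$ does not depend on $\xi$, we can choose $\xi$, with $\xi(0)=0$, so that this quantity vanishes.

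Finally, (15) gives $\partial_t(P^{1/\gamma}J)=P^{1/\gamma}J\,G(P)$. By a change of variables, $\rho=p^{1/\gamma}$ solves (B). Its support is bounded on bounded time intervals, so $w\in L^2_{\rm loc}([0,\infty);H^1(\mathbb R))$.

**Failure of whole-space convergence.** Let

$$
p_\nu^{\rm in}=\nu\mathbf 1_A,\qquad A=\bigcup_{j=0}^N\big[2j\sqrt\nu,(2j+1)\sqrt\nu\big],\qquad N=\big\lceil\nu^{-1-1/(2\gamma)}\big\rceil .
$$

The initial mass is $(N+1)\nu^{1/\gamma+1/2}=O(\nu^{(1/\gamma-1)/2})$, which tends to zero. So the hypotheses hold with $\rho^{\rm in}=0$.

For $t\le1$ we have $0\le P,W\le e\nu$. By (15), $J\asymp1$ everywhere, $P\asymp\nu$ on $A$, and $P=0$ off $A$, with constants independent of $\nu$.

Each of the $N$ gaps of $A$ is thus carried to an interval of length $\asymp\sqrt\nu$ on which $p_\nu=0$. It is adjacent to an interval of comparable length on which $p_\nu\asymp\nu$. On the transported gap we therefore have $w_\nu\ge c\nu$, and so $\partial_x^2w_\nu=w_\nu/\nu\ge c$. Each gap then contributes at least $c'\nu^{3/2}$ to $\int|\partial_xw_\nu|^2$. Uniformly for $t\le1$,

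$$
\|\partial_xw_\nu(t)\|_{L^2(\mathbb R)}^2\ge c'N\nu^{3/2}\ge c'\nu^{(1-1/\gamma)/2}\longrightarrow\infty .
$$

So the first statement in (W) fails.

**Failure of $p\in L^2H^1$.** Take $\gamma=1/4$, $\rho^{\rm in}=(1+x^2)^{-1}$ and $\rho_\nu^{\rm in}=\rho^{\rm in}\mathbf 1_{\{|x|<1/\nu\}}$. The limit given by Theorem 1 satisfies $\partial_t\rho\ge\partial_x^2f_0^*(p)$ and $0\le f_0^*(p)\le\rho$.

The function $\varphi=1/\cosh$ satisfies $\varphi''\ge-\varphi$. Hence $\partial_t(\rho*\varphi)\ge-\rho*\varphi$, and

$$
(\rho(t)*\varphi)(k)\ge\frac{c\,e^{-t}}{1+k^2}\qquad(k\in\mathbb Z). \tag{16}
$$

Suppose $p(t)\in H^1(\mathbb R)$. By the Sobolev embedding on unit intervals, the numbers $c_j=\sup_{[j,j+1]}p(t)^2$ are summable. Since $\rho(t)=p(t)^4\le c_j^2$ on $[j,j+1]$,

$$(\rho(t)*\varphi)(k)^{1/2}\le C\sum_jc_je^{-|k-j|/2}.$$

The right side is summable in $k$, which contradicts (16). So $p(t)\notin H^1(\mathbb R)$ for a.e. $t$, and the second statement in (W) fails. ∎
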